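\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\problemdef}[3]{%
\begin{center}\begin{minipage}{0.95\textwidth}
\noindent #1\\[3pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
\textbf{Input:} & #2\\ \textbf{Question:} & #3
\end{tabularx}\end{minipage}\end{center}}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\TE}{\mathcal{E}}
\newcommand{\delay}{\nearrow_\delta}
\newcommand{\slow}{\uparrow_\delta}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\slot}[1]{\langle #1\rangle}
\newcommand{\Delaying}{\textsc{MinReachDelay}\xspace}
\newcommand{\Slowing}{\textsc{MinReachSlow}\xspace}
\newcommand{\Scoring}{\textsc{Forest Scoring}\xspace}
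\newcommand{\yes}{\emph{yes}}

\title{Temporal Reachability Minimization:\\ Tight Bounds for Delaying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spreading process in a temporal graph can be held back by postponing some of the connections it uses.
We consider the task of confining such a process to $r$ vertices of a temporal graph $\TG$ by delaying at most $k$ time-edges.
Molter, Renken, and Zschoche solved this problem in $O(r!\cdot k\cdot|\TG|)$ time.
We solve it in $O(4^r r^{-3/2}\cdot k\cdot|\TG|)$ time and prove two conditional lower bounds.
First, a running time of $2^{o(r)}\cdot|\TG|^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W}[1]$, even if all traversal times are one.
Second, for general traversal times the base $4$ is optimal, unless for every constant $c$ the satisfiability of CNF formulas with $n$ variables and $n^c$ clauses can be decided exponentially faster than by exhaustive search.
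Neither bound relies on the Exponential Time Hypothesis.
\end{abstract}

\section{Introduction}

In a temporal graph every edge is available only at certain time steps, and a path has to use its edges in chronological order~\cite{KKK02}.
The vertices reachable along such paths are those which an infection, a rumor, or a piece of malware can affect.
This has prompted the question of how to shrink reachable sets with few changes to the graph.
Enright, Meeks, Mertzios, and Zamaraev~\cite{EMMZ21} studied deletions, and Enright, Meeks, and Skerman~\cite{EMS21} studied reorderings of the edges.
Deligkas and Potapov~\cite{DP20} proposed to postpone time-edges, which leads to the following problem.

\problemdef{\textsc{Minimizing Temporal Reachability by Delaying} (\Delaying)}
{A temporal graph $\TG$, a set $S$ of source vertices, and integers $k,r,\delta$.}
{Is there a set of at most $k$ time-edges such that, once each of them is delayed by $\delta$, the sources reach at most $r$ vertices?}

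Deligkas and Potapov proved that the problem is NP-hard and W[1]-hard for the parameter~$k$.
Molter, Renken, and Zschoche~\cite{MRZ21} turned to the parameter $r$.
They showed that the deletion variant is W[1]-hard, whereas \Delaying can be solved in $O(r!\cdot k\cdot|\TG|)$ time.
Later work on moving time-edges has pursued other objectives, such as robust routing~\cite{FMNR22}, fast spreading~\cite{DES21,CD26}, and maximizing reachability~\cite{DDEST26}.
To our knowledge, the factorial bound has remained the best one known.

Until recently, one would have judged such a bound against the Exponential Time Hypothesis (ETH) or its strong version.
In October 2026, however, subexponential algorithms were announced for the satisfiability of CNF formulas of any fixed width~\cite{OAI26,Cla26}.
Lower bounds therefore need other foundations.
One candidate is the assumption $\mathrm{FPT}\ne\mathrm{W}[1]$~\cite{KPSXZ26,Mol26,Exact26}.
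Another is the hardness of CNF formulas of unbounded width, which the new algorithms leave open~\cite[Section~1.2]{MIT26}.
We use both.

\paragraph{Our contribution.}
We show that \Delaying is solvable in $O(4^r r^{-3/2}\cdot k\cdot|\TG|)$ time and linear space (Theorem~\ref{thm:algo}).
The algorithm keeps the flow computation of~\cite{MRZ21} and replaces its search tree by one whose leaves are counted by the Catalan numbers.
Unless $\mathrm{FPT}=\mathrm{W}[1]$, an exponential dependence on $r$ is necessary, already for one source and unit traversal times (Theorem~\ref{thm:wone}).

Most of our work goes into showing that the base $4$ belongs to the problem itself (Theorem~\ref{thm:base}).
To this end, we let every reached vertex encode almost two bits of a truth assignment.
An algorithm with base $\alpha<4$ would then decide satisfiability in $\alpha^{n/2+o(n)}$ time for, say, all circuits with $n$ inputs, $n^{1.99}$ gates, and polylogarithmic depth.
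It would also give an exponential improvement over exhaustive search for CNF formulas of any fixed polynomial size.
This reduction uses time-edges with different traversal times, as the model of~\cite{MRZ21} permits.
For unit traversal times we do not determine the optimal base.

\section{Preliminaries}

We write $[a,b]:=\{a,\dots,b\}$ and $[n]:=[1,n]$.
For a statement $P$, the bracket $[P]$ equals $1$ if $P$ holds and $0$ if not.
Logarithms are binary.
The Catalan number $\Cat_i=\frac1{i+1}\binom{2i}{i}=\Theta(4^i i^{-3/2})$ counts the ordered rooted trees with $i$ non-root nodes.
It also counts the \emph{Dyck words} with $i$ plus signs and $i$ minus signs, that is, those words in which no prefix has more minus signs than plus signs~\cite{Sta15}.

\paragraph{Parameterized complexity.}
We use the standard notions from~\cite{DF13}.
In particular, if \textsc{Clique} with solution size $\ell$ is solvable in $f(\ell)\cdot n^{O(1)}$ time for a computable $f$, then $\mathrm{FPT}=\mathrm{W}[1]$.
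As is customary in this context, $2^{o(r)}$ stands for $2^{r/\iota(r)}$ with a computable, nondecreasing, unbounded function $\iota>0$.

\paragraph{Temporal graphs.}
We follow the model of~\cite{MRZ21}.
A \emph{temporal graph} $\TG=(V,(E_i)_{i\in[\tau]},\gamma)$ has a set $E_i$ of undirected edges for every time step $i$ up to its \emph{lifetime} $\tau$.
The pairs $(\{v,w\},t)$ with $\{v,w\}\in E_t$ form the set $\TE(\TG)$ of \emph{time-edges}.
Each time-edge $e$ has a positive integer \emph{traversal time} $\gamma(e)$.
We put $|\TG|:=|V|+\tau+|\TE(\TG)|$.

A \emph{temporal path} is a sequence of time-edges $e_i=(\{v_{i-1},v_i\},t_i)$, $i\in[m]$, with distinct vertices $v_0,\dots,v_m$ and $t_{i+1}\ge t_i+\gamma(e_i)$ for all $i<m$.
It \emph{arrives} at time $t_m+\gamma(e_m)$, or at time $0$ if $m=0$.
A vertex is \emph{reachable} from $S$ (\emph{by time} $t$) if some temporal path leads from $S$ to it (and arrives no later than $t$).
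The set of these vertices is $R_\TG(S)$.
We often use the following fact: if $v$ is reachable by time $t$ and $e=(\{v,w\},t)$ is a time-edge, then $w$ is reachable by time $t+\gamma(e)$.
Indeed, the path to $v$ either contains $w$ or can be extended by $e$.

Let $X\subseteq\TE(\TG)$.
In $\TG\delay X$, the time-edges of $X$ are \emph{delayed}: they appear $\delta$ steps later and keep their traversal times.
(If a time-edge lands on another one, both are retained.)
In $\TG\slow X$, they are \emph{slowed}: they stay in place and their traversal times grow by $\delta$.
The problem \Slowing is defined like \Delaying, with slowing in place of delaying.
We assume $0<|S|\le r$ and, in running times, $k\ge1$.

\paragraph{Preliminary observations.}
We need two results of Molter, Renken, and Zschoche, and include short proofs for completeness.
The first one allows us to work with \Slowing throughout.

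\begin{lemma}[{\cite[Lemma~4]{MRZ21}}]\label{lem:slow}
A tuple $(\TG,S,k,r,\delta)$ is a yes-instance of \Delaying if and only if it is a yes-instance of \Slowing.
\end{lemma}
\begin{proof}
\textbf{($\Rightarrow$):}
Every temporal path of $\TG\slow X$ yields one of $\TG\delay X$ with the same vertices.
Hence $R_{\TG\slow X}(S)\subseteq R_{\TG\delay X}(S)$.

\textbf{($\Leftarrow$):}
Let $X$ be a solution and let $a(v)$ be the earliest arrival time at $v$ in $\TG\slow X$, with $a(v)=\infty$ if $v$ is not reachable.
Let $X'$ consist of all $(\{u,v\},t)\in X$ with $\min\{a(u),a(v)\}\le t$.
We show by induction on the length that no temporal path from $S$ to $v$ in $\TG\delay X'$ arrives before $a(v)$.
Suppose that the last time-edge of the path stems from $e=(\{u,v\},t)\in\TE(\TG)$.
If $e\in X'$, then $a(v)\le t+\gamma(e)+\delta$.
If $e\notin X'$, then $a(u)\le t$ by induction, so $e\notin X$ and $a(v)\le t+\gamma(e)$.
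In both cases the bound is the arrival time of the path.
Thus $R_{\TG\delay X'}(S)\subseteq R_{\TG\slow X}(S)$.
\end{proof}

Call a vertex set $R\supseteq S$ \emph{defensible} if $R_{\TG\slow X}(S)\subseteq R$ for some set $X$ of at most $k$ time-edges.

\begin{lemma}[{\cite[Lemmas~6--9]{MRZ21}}]\label{lem:flow}
Whether a given set $R$ is defensible can be decided in $O(k\cdot|\TG|)$ time and linear space.
\end{lemma}
\begin{proof}
Identify all times after $\tau$ with $\tau+1$.
We build a network of size $O(|\TG|)$.
For each time-edge $e=(\{v,w\},t)$, create an arc $(e_1,e_2)$ of capacity one.
Add the arcs $(v^t,e_1)$, $(e_2,w^{t+\gamma(e)})$, and $(v^t,w^{t+\gamma(e)+\delta})$, and the same arcs with $v$ and $w$ exchanged.
For each $v\in V$, add the nodes $v^0$ and $v^{\tau+1}$, and join all copies of $v$ by a directed path in chronological order.
All arcs except the arcs $(e_1,e_2)$ have infinite capacity.

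Remove the arcs $(e_1,e_2)$ with $e\in X$.
By induction along paths, $v^t$ can now be reached from $\{s^0\mid s\in S\}$ exactly if $v$ is reachable in $\TG\slow X$ by time $t$ (at any time, if $t=\tau+1$).
So $R$ is defensible if and only if a cut of capacity at most $k$ separates $\{s^0\mid s\in S\}$ from $\{v^{\tau+1}\mid v\notin R\}$.
This is decided by at most $k+1$ searches for an augmenting path~\cite{FF56}.
\end{proof}

\section{Single-Exponential in the Reachable Set Size}

In this section we show that the dependence of \Delaying on $r$ is $2^{\Theta(r)}$, provided that $\mathrm{FPT}\neq\mathrm{W}[1]$.
We begin with the lower bound.
It starts from the reduction for the deletion variant in~\cite[Theorem~2]{MRZ21}, whose source is adjacent to one vertex for each edge of a \textsc{Clique} instance.
Delays cannot protect the neighbors of a source, so we route these connections through a binary tree.
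This puts only a logarithmic factor into $r$.
That such reductions exclude subexponential algorithms is a known principle, see for example~\cite[Lemma~3.1]{Exact26}.

\begin{theorem}\label{thm:wone}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \Delaying cannot be solved in $2^{o(r)}\cdot|\TG|^{O(1)}$ time, even if $|S|=1$ and $\gamma\equiv1$.
\end{theorem}
\begin{proof}
Let $(H,\ell)$ be an instance of \textsc{Clique} with $\ell\ge3$, where $H$ has $m\ge\binom\ell2$ edges.
Put
\[
h:=\lceil\log m\rceil,\qquad L:=2h\tbinom\ell2+2,\qquad \tau:=\delta:=hm+1 .
\]
Take a binary tree of depth at most $h$ whose leaves are the edges of $H$.
Its root $s$ is the only source.
If a node $x$ has depth $i\ge1$ and its subtree has $m_x$ leaves, then join $x$ to its parent at the times $(i-1)m+1,\dots,(i-1)m+m_x$.
For each vertex $u$ of $H$, add a set $V_u$ of $L$ new vertices.
At time $\tau$, join each leaf $\{u,v\}$ to all of $V_u\cup V_v$.
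All traversal times are one.
Finally, set $k:=m-\binom\ell2$ and $r:=(\ell+1)L-1$.
We claim that $H$ has a clique of size $\ell$ if and only if this is a \yes-instance of \Slowing.

\textbf{($\Rightarrow$):}
Let $B$ be the union of the tree paths from $s$ to the edges of the clique.
Slow all time-edges between a node of $B$ and a child outside of $B$.
The subtrees of these children partition the remaining leaves, so exactly $k$ time-edges are slowed.
No temporal path continues after a slowed time-edge or after a time-edge at time $\tau$.
Hence $s$ reaches at most itself, the children of the at most $h\binom\ell2$ inner nodes of $B$, and $\ell$ of the sets $V_u$.
These are at most $1+2h\binom\ell2+\ell L=r$ vertices.

\textbf{($\Leftarrow$):}
Let $X$ be a solution.
Call a non-root node \emph{blocked} if all time-edges to its parent are in $X$.
The subtrees of blocked nodes contain at most $|X|\le k$ leaves in total.
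So at least $\binom\ell2$ leaves are reached by time $\tau$.
For each such leaf $\{u,v\}$, all of $V_u\cup V_v$ is reached, whether or not the final time-edges are slowed.
As $r<(\ell+1)L$, these edges of $H$ have at most $\ell$ endpoints, which thus form a clique.

The construction takes polynomial time and $r=O(\ell^3\log m)$.
Now apply Lemma~\ref{lem:slow} and an algorithm with running time $2^{r/\iota(r)}\cdot|\TG|^{O(1)}$.
If $\iota(r)\ge\ell^3$, then $2^{r/\iota(r)}=m^{O(1)}$.
Otherwise $r$ is bounded by a computable function of $\ell$.
Hence \textsc{Clique} is fixed-parameter tractable.
\end{proof}

The following upper bound matches Theorem~\ref{thm:wone}.

\begin{theorem}\label{thm:algo}
\Delaying is solvable in $O(4^r r^{-3/2}\cdot k\cdot|\TG|)$ time and linear space.
\end{theorem}

Like the algorithm of~\cite{MRZ21}, ours grows a set $R$ inside the reachable set of an unknown solution, and every vertex of $R$ proposes at most one candidate to be added next.
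Trying all candidates in every round is what leads to $r!$.
We instead let each vertex make its proposals in a fixed order.
Once a proposal is rejected, the proposing vertex never needs to be asked again.
The resulting accept-or-reject branching resembles the enumeration of connected sets with few neighbors by Fomin and Villanger~\cite{FV12}.

Call $v$ and $w$ \emph{neighbors} if some time-edge joins them, and let $\lambda(v,w)$ be the last time at which this happens.
For each vertex $v$, fix an ordering of its neighbors $w$ by nonincreasing $\lambda(v,w)$.
All these orderings can be computed in $O(|\TG|)$ time by scanning the time steps backwards.
For $R\subseteq V$, let $\nxt(v,R)$ be the first neighbor of $v$ outside of $R$, or $\bot$ if there is none.
The next lemma rests on the same observation as~\cite[Lemma~10]{MRZ21}, but needs no flow.

\begin{lemma}\label{lem:next}
Let $X\subseteq\TE(\TG)$ and $S\subseteq R\subsetneq R_{\TG\slow X}(S)$.
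Then $\nxt(v,R)\in R_{\TG\slow X}(S)$ for some $v\in R$.
\end{lemma}
\begin{proof}
Take a temporal path in $\TG\slow X$ from $S$ to a vertex outside of $R$.
Let $(\{v,w\},t)$ be the time-edge by which it first leaves $R$, where $v\in R$.
Then $v$ is reachable by time $t$.
The vertex $u:=\nxt(v,R)$ exists and satisfies $\lambda(v,u)\ge\lambda(v,w)\ge t$.
Slowing does not move the time-edge $(\{v,u\},\lambda(v,u))$, so $u$ is reachable.
\end{proof}

Algorithm~\ref{alg:search} maintains, besides $R$, the set $Q\subseteq R$ of vertices which may still make proposals.

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\KwIn{An instance $(\TG,S,k,r,\delta)$ of \Slowing.}
\KwOut{Whether it is a yes-instance.}
\Return $\mathrm{search}(S,S)$, where\;
\Fn{$\mathrm{search}(R,Q)$}{
  remove from $Q$ every $v$ with $\nxt(v,R)=\bot$\label{line:clean}\;
  \lIf{$Q=\emptyset$ or $|R|=r$}{\Return whether $R$ is defensible (Lemma~\ref{lem:flow})}
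  pick any $v\in Q$ and set $u:=\nxt(v,R)$\;
  \Return $\mathrm{search}(R\cup\{u\},Q\cup\{u\})\ \vee\ \mathrm{search}(R,Q\setminus\{v\})$\;
}
\caption{The search tree for Theorem~\ref{thm:algo}.}\label{alg:search}
\end{algorithm}

\begin{lemma}\label{lem:count}
The search tree of Algorithm~\ref{alg:search} has $O(4^r r^{-3/2})$ nodes.
\end{lemma}
\begin{proof}
We assign a word to each leaf.
Begin with $|S|-1$ plus signs.
On the way from the root to the leaf, write a plus whenever a vertex enters $Q$ and a minus whenever a vertex leaves $Q$.
At the leaf, empty $Q$ and write the corresponding minus signs.

After the initial signs, the plus signs always outnumber the minus signs by $|Q|-1$.
No vertex enters $Q$ once it is empty.
Thus we have written a Dyck word with $|R|-1<r$ plus signs, followed by one minus.
The words of two leaves differ at the position written when their branches separate.
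Hence there are at most $\sum_{i<r}\Cat_i=O(4^r r^{-3/2})$ leaves, and every other node has two children.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
By Lemma~\ref{lem:slow} it suffices to solve \Slowing.
Algorithm~\ref{alg:search} accepts only after finding a defensible set of size at most $r$, so it rejects every no-instance.

Now let $X$ be a solution and $R^*:=R_{\TG\slow X}(S)$.
Call $(R,Q)$ \emph{good} if $S\subseteq R\subseteq R^*$ and $\nxt(w,R)\notin R^*$ for all $w\in R\setminus Q$.
The pair $(S,S)$ is good, and line~\ref{line:clean} keeps a pair good.
Suppose that the algorithm branches at a good pair.
If $u\notin R^*$, then the second call receives a good pair.
If $u\in R^*$, then every $w\in R\setminus Q$ has $\nxt(w,R)\ne u$ and therefore $\nxt(w,R\cup\{u\})=\nxt(w,R)$.
So the first call receives a good pair.

Consequently, some leaf has a good pair $(R,Q)$.
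If $Q=\emptyset$, then $R=R^*$ by Lemma~\ref{lem:next}.
If $|R|=r$, then $R=R^*$ because $|R^*|\le r$.
Since $R^*$ is defensible, the algorithm accepts.

Each call takes $O(k\cdot|\TG|)$ time by Lemma~\ref{lem:flow}, so Lemma~\ref{lem:count} gives the running time.
Along a branch, every vertex enters and leaves $Q$ at most once.
Storing only these changes takes linear space.
\end{proof}

\section{A Matching Lower Bound for the Base}

In this section we show that a base below $4$ would lead to exponentially faster satisfiability algorithms.
Our circuits have unbounded fan-in, and a gate may compute any symmetric function of its in-neighbors, such as AND, OR, NOT, parity, or majority.
The \emph{size} of a circuit is its number of inputs and gates.

\begin{theorem}\label{thm:base}
Suppose that \Delaying with $|S|=1$ is solvable in $\alpha^r\cdot|\TG|^{O(1)}$ time for a constant $1<\alpha<4$.
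Then both of the following hold.
\begin{enumerate}
\item[(i)] Satisfiability of circuits with $n$ inputs, size $g$, and depth $d\ge 1$ can be decided in time $\alpha^{n/2}\cdot2^{O(\sqrt{gd}\,\log g)}$.
\item[(ii)] For every constant $c$ there is an $\varepsilon>0$ such that satisfiability of CNF formulas with $n$ variables and at most $n^c$ clauses can be decided in $O(2^{(1-\varepsilon)n})$ time.
\end{enumerate}
\end{theorem}

The bound in (i) is $(\sqrt\alpha)^{n+o(n)}$, with $\sqrt\alpha<2$, whenever $gd\le n^{2-\Omega(1)}$.
We are not aware of an algorithm achieving either (i) or (ii).
For comparison, the recently announced algorithms handle CNF formulas with $L$ literal occurrences in $2^{O(L/\sqrt{\log L})}$ time~\cite[Section~1.2]{MIT26}, which gives no gain already for $L=n\log n$.

We prove Theorem~\ref{thm:base} in three steps.
\begin{description}
\item[Step 1 (scoring subtrees):]
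We show that \Slowing can choose ordered subtrees of a forest together with some integers, and can reward this choice in a flexible way.
Each chosen node costs one reached vertex.
So does each integer, however large its range, since it is stored in an arrival time.
\item[Step 2 (table programs):]
We encode $b$ bits by an ordered tree with about $b/2$ nodes, copy them into an integer, and compute with such integers by additions and table lookups.
\item[Step 3 (satisfiability):]
We evaluate circuits and formulas by computations of this kind, using so few integers that their contribution to $r$ is negligible.
\end{description}

\subsection{Scoring subtrees}

An \emph{ordered forest} is a rooted forest in which the children of every node are linearly ordered.
A \emph{selection} is a set $T$ of non-root nodes which contains, with each node, all of its earlier siblings and also its parent, unless the parent is a root.
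A \emph{register} is an integer variable $y$ with a given range $[0,D_y]$.
A \emph{term} is one of the expressions
\[
[y\ge a],\qquad [y<a],\qquad [y\ge a]\cdot[y'\ge a'],\qquad [x\in T],\qquad [x\in T]\cdot[y\ge a],
\]
where $y,y'$ are distinct registers, $a\in[D_y]$, $a'\in[D_{y'}]$, and $x$ is a non-root node.
A \emph{score} is an integer constant plus a sum of terms, in which repetitions are allowed.

\problemdef{\Scoring}
{An ordered forest, a set of registers, a score $\Psi$, and an integer $\rho\ge0$, with all numbers in unary.}
{Are there a selection $T$ with $|T|\le\rho$ and values of the registers such that $\Psi\ge0$?}

\begin{lemma}\label{lem:scoring}
Given an instance of \Scoring with $q$ roots and $p$ registers, we can compute in polynomial time an equivalent instance of \Slowing with one source and $r=\rho+q+p+2$.
\end{lemma}
\begin{proof}
The vertices of $\TG$ are, in this order: the source $s$, the nodes of the forest (parents before children), the registers, a vertex $z$, and $r$ \emph{guards}.

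We divide the lifetime into \emph{slots}.
A slot is a nonempty interval of time steps and is owned by a vertex:
\begin{itemize}
\item $s$ owns the slot $\slot s$, and $z$ owns the slot $\slot z$;
\item a forest node owns a slot $\slot x$ for each of its children $x$;
\item a register $y$ owns a slot $\slot{y,a}$ for each $a\in[D_y]$.
\end{itemize}
The slots follow each other in the order of their owners.
Among the slots of one owner, those of \emph{later} children and of \emph{larger} values $a$ come \emph{first}.
We make the slots long enough to give all time-edges below distinct starting times.
Let $\tau$ be the end of the last slot and $\delta:=\tau$.

There are two kinds of time-edges.
A \emph{tag} from a slot $\sigma$ to a vertex $v$ joins the owner of $\sigma$ to $v$, starts during $\sigma$, and has traversal time $\tau$.
A \emph{link} from $\sigma$ to a later slot $\sigma'$ joins the two owners and starts during $\sigma$; its traversal time is chosen so that it arrives at the first time step of $\sigma'$.

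We add tags from $\slot s$ to all roots, all registers, and $z$, from each $\slot x$ to $x$, and from $\slot z$ to all guards.
Furthermore, every occurrence of a term in $\Psi$ receives its own chain of links:
\[
\begin{array}{l@{\qquad}l}
{[y\ge a]} & \slot s\to\slot{y,a}\\[2pt]
{[y<a]} & \slot{y,a}\to\slot z\\[2pt]
{[y\ge a]\cdot[y'\ge a']} & \slot s\to\slot{y,a}\to\slot{y',a'}\\[2pt]
{[x\in T]} & \slot s\to\slot{x_1}\to\dots\to\slot{x_j}\\[2pt]
{[x\in T]\cdot[y\ge a]} & \slot s\to\slot{x_1}\to\dots\to\slot{x_j}\to\slot{y,a}.
\end{array}
\]
Here $y$ precedes $y'$ without loss of generality, and $x_1,\dots,x_j=x$ are the non-root nodes on the path from a root to $x$.
If $\Psi$ consists of the constant $K$ and $m$ terms, we set $k:=K+m$.
(If $k<0$, both instances are no-instances.)

Consider any selection $T$ and any register values.
Say that $\slot s$, the slots $\slot x$ with $x\in T$, and the slots $\slot{y,a}$ with $y\ge a$ are \emph{on}, and that all other slots are \emph{off}.
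If a slot is on, then so are all later slots of its owner.
Call a link \emph{cut} if it leads from a slot that is on to one that is off.
Among $\slot{x_1},\dots,\slot{x_j}$, the slots that are on form a prefix.
Thus, in each of the five cases, a chain has no cut link if its term equals $1$, and exactly one otherwise.
Therefore
\begin{equation}\label{eq:cut}
\text{the number of cut links is } k-\Psi .
\end{equation}

Next, consider any $X\subseteq\TE(\TG)$.
Call a slot \emph{active} if its owner is reachable in $\TG\slow X$ by the first time step of the slot.
Every link and tag points from an earlier vertex to a later one.
A path that enters a vertex $v$ in this direction arrives either at the first step of a slot of $v$ (by an unslowed link) or after $\tau$ (by a tag or a slowed link).
By then, the starting times of all time-edges pointing to $v$ have passed.
As nothing points to $s$, induction shows that temporal paths from $s$ never traverse a time-edge backwards.
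We obtain two facts.
\begin{enumerate}
\item[(A)] A vertex $v\ne s$ is reachable if and only if some link or tag leads from an active slot to $v$.
\item[(B)] A slot $\sigma\ne\slot s$ is active if and only if an unslowed link leads from an active slot to $\sigma$ or to an earlier slot with the same owner.
\end{enumerate}
We now prove that the two instances are equivalent.

\textbf{($\Rightarrow$):}
Take a selection $T$ with $|T|\le\rho$ and register values with $\Psi\ge0$.
Let $X$ be the set of cut links, so that $|X|\le k$ by~\eqref{eq:cut}.
By (B) and induction over time, every active slot is on.
A link or tag starting in a slot that is on leads to a root, a register, $z$, or a node of $T$.
By (A), at most $1+q+p+1+\rho=r$ vertices are reachable.

\textbf{($\Leftarrow$):}
Let $X$ be a solution.
The slot $\slot z$ is not active, since otherwise $s$ and all $r$ guards would be reachable.
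Let $T:=\{x\mid\slot x\text{ is active}\}$, and set each register to the number of its active slots.
If a slot is active, then so are all later slots of its owner.
Hence $T$ is closed under taking earlier siblings.
All links into slots owned by a non-root node $x$ start in $\slot x$.
By (B), the set $T$ is thus also closed under taking non-root parents.
So $T$ is a selection, and a slot is on exactly if it is active.

The tags ensure that all roots, all registers, $z$, and all nodes of $T$ are reachable.
Counting $s$ as well, we get $|T|\le\rho$.
By (B), every cut link belongs to $X$.
Now~\eqref{eq:cut} gives $\Psi\ge0$.
\end{proof}

We shall build scores from three kinds of functions.
Call a function $\varphi$ of two registers \emph{supermodular} if
\[
\Delta\varphi(a,a'):=\varphi(a,a')-\varphi(a-1,a')-\varphi(a,a'-1)+\varphi(a-1,a'-1)\ge0
\]
for all $a,a'\ge1$ in their ranges.
Decomposing such functions into threshold terms is standard in valued constraint satisfaction, see~\cite{CCJK04}.

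\begin{lemma}\label{lem:express}
Let $y,y'$ be distinct registers and let $\varphi$ be an integer-valued function, given by its table.
Each of the following can be written as a score, in time polynomial in $D_y$, $D_{y'}$, and $\max|\varphi|$:
\begin{enumerate}
\item[(a)] $\varphi(y)$, for arbitrary $\varphi$;
\item[(b)] $[x\in T]\cdot\varphi(y)$, for nonnegative and nondecreasing $\varphi$;
\item[(c)] $\varphi(y,y')$, for supermodular $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\varphi(y)=\varphi(0)+\sum_{a\ge1}(\varphi(a)-\varphi(a-1))\cdot[y\ge a]$.
For (a), remove negative coefficients by means of $-[y\ge a]=[y<a]-1$.
For (b), all coefficients are nonnegative, and we multiply by $[x\in T]$.
For (c), combine (a) with
\[
\varphi(y,y')=\varphi(y,0)+\varphi(0,y')-\varphi(0,0)+\sum_{a,a'\ge1}\Delta\varphi(a,a')\cdot[y\ge a]\cdot[y'\ge a'].\qedhere
\]
\end{proof}

\subsection{Table programs}

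A \emph{table program} of depth $d\ge1$ consists of \emph{words} arranged in layers $0,\dots,d$.
The words of layer~$0$ are its \emph{inputs}.
A word $w$ has a \emph{length} $b_w\ge1$ and takes values in $[0,D_w]$, where $D_w:=2^{b_w}-1$.
Whenever $u$ lies in a lower layer than $w$, the program specifies a table $f_{uw}\colon[0,D_u]\to[0,D_w]$.
A \emph{run} assigns a value $y_w\in[0,D_w]$ to every word such that each non-input word $w$ satisfies
\begin{equation}\label{eq:run}
y_w=f_w(y),\qquad\text{where}\quad f_w(y):=\sum_{u\text{ in a lower layer than }w}f_{uw}(y_u).
\end{equation}
Finally, the program names an output word $o$ and a set $A\subseteq[0,D_o]$.
It is \emph{satisfiable} if some run has $y_o\in A$.

Tables need not be monotone, whereas Lemma~\ref{lem:express} only lets registers reward each other for being large.
We get around this by storing every word together with its complement.
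The layers are then enforced by geometrically decreasing weights, a device familiar from the P-completeness of maximum flow~\cite{GSS82}.

\begin{lemma}\label{lem:program}
Consider a table program of depth $d$ with $p$ words, each of length at most $b$, where $b\ge2$.
Let $n$ be the total length of its inputs.
In $(p\cdot2^b)^{O(d)}$ time we can compute an instance of \Delaying with one source and
\[
r\le n/2+O(p\log b)
\]
which is a yes-instance if and only if the program is satisfiable.
\end{lemma}
\begin{proof}
We construct an instance of \Scoring.
Put $D:=2^b$.
Every word $w$ gets two registers $y_w,\bar y_w$ with range $[0,D_w]$.
We call $w$ \emph{consistent} if $y_w+\bar y_w=D_w$.

\emph{The forest.}
Let $U_C$ be the ordered tree whose nodes are the sequences of positive integers with sum at most $C$.
Its root is the empty sequence, and the $j$-th child of a sequence is obtained by appending $j$.
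This tree has $2^C$ nodes.
In any ordered tree with $C$ non-root nodes, describe a node by the positions among their siblings of the nodes leading to it.
These positions sum to at most $C$.
Hence every such tree yields a different selection of size $C$ in $U_C$, and there are at least $\Cat_C$ of these selections.

For each input $w$, let $C_w$ be minimal with $\Cat_{C_w}\ge2^{b_w}$.
Then $C_w\le b_w/2+O(\log b)$.
The forest has a separate copy of $U_{C_w}$ for each input $w$.
In this copy we fix distinct selections $T_{w,0},\dots,T_{w,D_w}$ of size $C_w$.
We set $\rho:=\sum_w C_w\le n/2+O(p\log b)$.

\emph{The inputs.}
In this paragraph, $w$ ranges over the inputs.
Let $Y:=\sum_w(y_w+\bar y_w)$ and
\[
\Psi_0:=(|T|-\rho)\cdot Y-2\rho+\sum_w\bigl(|T\cap T_{w,y_w}|+|T\cap T_{w,D_w-\bar y_w}|\bigr).
\]
With $x$ ranging over all non-root nodes of the forest, we can rewrite this as
\[
\Psi_0=-\rho Y-2\rho+\sum_{x,w}[x\in T]\cdot\bigl(y_w+[x\in T_{w,y_w}]\bigr)
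+\sum_{x,w}[x\in T]\cdot\bigl(\bar y_w+[x\in T_{w,D_w-\bar y_w}]\bigr).
\]
Each factor in parentheses is a nonnegative, nondecreasing function of one register.
So $\Psi_0$ is a score by Lemma~\ref{lem:express}(a) and~(b).

Let $|T|\le\rho$.
By the first expression, $\Psi_0\le0$, and equality requires $T\supseteq T_{w,y_w}\cup T_{w,D_w-\bar y_w}$ for all $w$.
The disjoint sets $T_{w,y_w}$ already have $\rho$ elements in total.
Therefore
\begin{equation}\label{eq:input}
\Psi_0=0\quad\Longleftrightarrow\quad T=\bigcup_wT_{w,y_w}\text{ and all inputs are consistent.}
\end{equation}

\emph{The other layers.}
For $i\in[d]$, let
\[
P_i:=-\sum_{w\text{ in layer }i}\Bigl(\bigl(y_w-f_w(y)\bigr)^2+\bigl((D_w-\bar y_w)-f_w(y)\bigr)^2\Bigr).
\]
Then $P_i\le0$, with equality exactly if all words of layer $i$ are consistent and satisfy~\eqref{eq:run}.
Multiplying out gives $O(p^3)$ summands of absolute value at most $2D^2$.
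Each of them depends on a single register, or has the form $\varphi(y_u,y')$, where $u$ lies in a layer below $i$ and $y'$ is a register of a word other than $u$.
Put $M:=8D^2$, and obtain $\Psi_i$ from $P_i$ by replacing each summand of the second form by
\[
\varphi(y_u,y')+M(y_u+\bar y_u-D_u)\,y'
=\bigl(\varphi(y_u,y')+My_uy'\bigr)+M\bar y_uy'-MD_uy'.
\]
Since $|\Delta\varphi|\le M$, the first two functions on the right are supermodular.
The third depends on one register.
So $\Psi_i$ is a score by Lemma~\ref{lem:express}(a) and~(c).
The left-hand side shows that
\begin{equation}\label{eq:layer}
\Psi_i=P_i\quad\text{whenever all words in layers below $i$ are consistent.}
\end{equation}

\emph{The score.}
Let $\Psi_{d+1}:=-[y_o\notin A]$, which is a score by Lemma~\ref{lem:express}(a).
Choose an integer $B=O(p^3D^4)$ that bounds $|\Psi_1|,\dots,|\Psi_{d+1}|$ for all register values, and set
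\[
\Psi:=\sum_{i=0}^{d+1}(B+1)^{d+1-i}\cdot\Psi_i .
\]
The forest and each $\Psi_i$ can be written down in $(pD)^{O(1)}$ time.
Realizing the factors by repetition, we obtain $\Psi$ in $(pD)^{O(d)}$ time.
We claim that the program is satisfiable if and only if we have built a \yes-instance of \Scoring.

\textbf{($\Rightarrow$):}
Given a run with $y_o\in A$, put $\bar y_w:=D_w-y_w$ for all words and choose $T$ as in~\eqref{eq:input}.
Then $|T|=\rho$ and all $\Psi_i$ vanish.

\textbf{($\Leftarrow$):}
Let $|T|\le\rho$ and $\Psi\ge0$.
If $\Psi_0=\dots=\Psi_{i-1}=0$, then induction using~\eqref{eq:input} and~\eqref{eq:layer} shows that all words in layers below $i$ are consistent, and that the non-inputs among them satisfy~\eqref{eq:run}.
It follows that $\Psi_i\le0$.
So if there were a smallest $i$ with $\Psi_i\neq0$, then $\Psi_i\le-1$, and with $j:=d+1-i$ we would get
\[
\Psi\le-(B+1)^j+B\sum_{l=0}^{j-1}(B+1)^l=-1 .
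\]
Thus all $\Psi_i$ vanish, and the values $y_w$ form a run with $y_o\in A$.

There are at most $p$ roots and exactly $2p$ registers.
Lemmas~\ref{lem:scoring} and~\ref{lem:slow} now yield an equivalent instance of \Delaying with $r\le\rho+3p+2$.
\end{proof}

\subsection{Satisfiability}

It remains to express circuits and formulas as table programs with few and short words.

\begin{proof}[Proof of Theorem~\ref{thm:base}(i)]
Put $\mu:=\sqrt{gd}$, $\beta:=\lceil\sqrt{g/d}\,\rceil$, and $b:=\beta\cdot\lceil\log(g+1)\rceil$.
Split the inputs of the circuit into $\lceil n/b\rceil$ groups of at most $b$ bits.
Each group becomes an input word of the corresponding length.
For $i\in[d]$, split the gates of depth $i$ into groups of $\beta$ gates and at most one smaller group.
Each group becomes a word of length $b$ in layer $i$.
For each of its gates, this word has a field of $\lceil\log(g+1)\rceil$ bits, meant to hold the number of true in-neighbors.

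As the gates are symmetric, every value of a word determines truth values for all members of its group.
(If a field exceeds the fan-in of its gate, take the value false.)
Let $f_{uw}(a)$ be the number whose field for a gate of $w$ counts those in-neighbors of this gate which belong to $u$ and are true according to $a$.
No field overflows in the sum~\eqref{eq:run}, since a gate has fewer than $g$ in-neighbors.
By induction over the layers, the runs are exactly the evaluations of the circuit.
Let $o$ be the word containing the output gate, and let $A$ be the set of its values which make this gate true.

We have $n\le g$ and $d\le\mu$, so there are $p\le\lceil n/b\rceil+g/\beta+d=O(\mu)$ words.
Moreover, $p\le g<2^b$ and $db=O(\mu\log g)$.
Hence Lemma~\ref{lem:program} produces in $2^{O(\mu\log g)}$ time an instance with $r\le n/2+O(\mu\log g)$.
Solving it with the assumed algorithm gives the stated bound.
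\end{proof}

For the second part, we first treat formulas with very short clauses and then lift this restriction in two stages.
The last stage is Schuler's width reduction~\cite{Sch05}.

\begin{proof}[Proof of Theorem~\ref{thm:base}(ii)]
Write $\alpha=4^{1-\theta}$ with $0<\theta<1$.
We may assume that $c\ge1$, that no clause contains a variable twice, and that the number of variables is large.

\emph{Very short clauses.}
We claim that, for some constant $\eta>0$, formulas of polynomial size with $\nu$ variables and at most $\eta\log\nu$ literals per clause can be decided in $O(2^{(1-\theta/2)\nu})$ time.

Let $\eta\le1/2$, $q:=\lfloor(\log\nu)/2\rfloor$, and $h:=\lfloor\eta\log\nu\rfloor\le q$.
Split the variables into $q$ blocks of at most $\lceil\nu/q\rceil$ variables.
These blocks are the input words.
For every set of $h$ blocks, add a word in layer~$1$ which holds their concatenation.
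This has the form~\eqref{eq:run}, since a concatenation is a sum of shifted values.
There are at most $2^q\le\sqrt\nu$ such words, each of length at most $h\lceil\nu/q\rceil\le3\eta\nu$.
Assign every clause to one word of layer~$1$ which contains all its variables.
The output word lies in layer~$2$, has length $q+1$, and counts the words of layer~$1$ whose value falsifies an assigned clause.
With $A:=\{0\}$, the program is satisfiable if and only if the formula is.

Lemma~\ref{lem:program} gives an instance with $r\le\nu/2+o(\nu)$ in $2^{O(\eta\nu)}$ time.
So the formula is decided in $2^{(1-\theta)\nu+O(\eta\nu)+o(\nu)}$ time, where the constant in $O(\eta\nu)$ does not depend on $\eta$.
Fixing $\eta$ small enough proves the claim.

\emph{Clauses of logarithmic length.}
Next, let $c'\ge1$ be a constant, and consider a formula with $\nu$ variables and at most $\nu^{c'}$ clauses of at most $c'\log\nu$ literals each.
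Fix a constant $0<\zeta\le1/10$ with $\zeta^{\eta/2}\le2^{-3c'}$, and put $j:=\lceil(\eta/2)\log\nu\rceil$.
A uniformly random set $Z$ of $\lfloor\zeta\nu\rfloor$ variables contains $j$ given variables with probability at most $\zeta^j\le\nu^{-3c'}$.
Each clause has at most $\nu^{c'}$ subsets.
By the union bound, some $Z$ contains fewer than $j$ variables of every clause, and thus at most $(\eta/2)\log\nu\le\eta\log|Z|$ of them.
As $\zeta\le1/10$, we find such a set in $O(2^{\nu/2})$ time by trying all candidates.
Now try all assignments to the variables outside of $Z$, and apply the previous claim to each remaining formula.
This takes $O(2^{(1-\varepsilon')\nu})$ time for $\varepsilon':=\theta\zeta/2$.

\emph{Arbitrary clauses.}
Finally, consider a formula with $n$ variables and $m$ clauses, where $2\le m\le n^c$.
Put $L:=\lceil2\log m\rceil$.
While some clause has more than $L$ literals, branch into two cases: shorten the clause to its first $L$ literals, or set these $L$ literals to false and simplify.
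The formula is satisfiable if and only if the formula at some leaf is.

A leaf whose branch takes the second case $i$ times has $\nu=n-iL$ variables.
The branch is determined by the numbers of shortenings that precede each of these $i$ steps, and each of these numbers is less than $m$.
So there are at most $m^i\le2^{(n-\nu)/2}$ such leaves.
If $\nu<n/2$, we solve them by exhaustive search, in total time $2^{(n-\nu)/2+\nu}\cdot n^{O(1)}\le2^{3n/4}\cdot n^{O(1)}$.
If $\nu\ge n/2$, the previous paragraph applies with $c':=2c+1$.
As $\varepsilon'<1/4$, it solves these leaves in total time $O(2^{(n-\nu)/2+(1-\varepsilon')\nu})=O(2^{(1-\varepsilon')n})$.
Summing over $i$ proves the statement for $\varepsilon:=\varepsilon'/2$.
\end{proof}

\section{Conclusion}

We reduced the dependence of \Delaying on the reachable set size from $r!$ to $4^r$.
Ordered trees govern the problem in both directions: their number bounds the search, and a temporal graph can make each of them stand for a different piece of a truth assignment.
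As a result, a subexponential algorithm would imply $\mathrm{FPT}=\mathrm{W}[1]$, and any base below $4$ would give exponentially faster satisfiability algorithms.

Three questions remain open.
First, the proof of Theorem~\ref{thm:base} depends on choosing traversal times freely.
Is there a base below $4$ when $\gamma\equiv1$?
Second, both lower bounds use a delay as long as the lifetime, so they say nothing about constant $\delta$.
Third, the saving $\varepsilon$ in Theorem~\ref{thm:base}(ii) depends on $c$.
Our lower bound for the base therefore does not follow from the hypothesis of Cygan et al.~\cite{CDL16} that CNF formulas with arbitrarily many clauses $m$ cannot be decided in $2^{(1-\varepsilon)n}\cdot m^{O(1)}$ time.
It would be interesting to know whether that hypothesis suffices.

\end{document}
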